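# A short proof of the grand Littlewood–Paley characterization of Hajłasz–Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koskela, Yang and Zhou characterized the Hajłasz–Sobolev space $\dot M^{s,p}$, for $0<s\le1$ and $p>n/(n+s)$, by a grand Littlewood–Paley function. We give a short proof whose only non-elementary input is the Hardy–Littlewood maximal theorem. Both inclusions follow, for all $p$ at once, from one estimate for a Riesz potential in which averages are replaced by infima. The argument also applies to doubling metric measure spaces.

## 1. Introduction

### The theorem

Fix $0<s\le 1$. A measurable function $g\ge0$ is an *$s$-gradient* of a measurable function $f$ on $\mathbb R^n$ if
$$
|f(x)-f(y)|\le |x-y|^s\,\bigl(g(x)+g(y)\bigr) \tag{1}
$$
for all $x,y$ outside a null set. The space $\dot M^{s,p}$, introduced by Hajłasz [H1] for $s=1$, consists of the functions that have an $s$-gradient in $L^p$. Its quasi-seminorm is $\inf_g\|g\|_p$. Fixing $y$ in (1) shows that such functions lie in $L^p_{\rm loc}$.

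For an integer $\ell\ge0$ and a real number $m>0$, let
$$
\mathcal A=\Bigl\{\phi\in\mathcal S(\mathbb R^n):\ \int\phi=0,\quad |\partial^\alpha\phi(x)|\le(1+|x|)^{-m}\ \text{ for all } x \text{ and } |\alpha|\le\ell+1\Bigr\}.
$$
For a test function $\phi$, write $\phi_k(x)=2^{kn}\phi(2^kx)$. The grand Littlewood–Paley function of $f\in\mathcal S'$ is the lower semicontinuous function
$$
Nf(x)=\sup_{k\in\mathbb Z}\ \sup_{\phi\in\mathcal A}\ 2^{ks}\,|\phi_k*f(x)|.
$$
The space $\mathcal A\dot F^s_{p,\infty}$ consists of the $f\in\mathcal S'$ for which $\|Nf\|_p$ is finite.

**Theorem 1.** *Let $0<s\le1$, $\ n/(n+s)<p\le\infty$, $\ \ell\ge0$ and $m>n+s$. There is a constant $C=C(n,s,p,\ell,m)$ such that the following hold.*

*(a) If $f$ has an $s$-gradient $g\in L^p$, then $f\in\mathcal S'$ and $\|Nf\|_p\le C\|g\|_p$.*

*(b) If $f\in\mathcal S'$ and $Nf\in L^p$, then $f$ is a locally integrable function and $C\,Nf$ is an $s$-gradient of $f$.*

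*Hence $\dot M^{s,p}(\mathbb R^n)=\mathcal A\dot F^s_{p,\infty}(\mathbb R^n)$, with equivalent quasi-seminorms.*

This is the main theorem of Koskela, Yang and Zhou [KYZ1, Theorem 1.1], stated there for $p<\infty$ and $m>n+1$. We prove it in Section 2. In Section 3 we prove its metric version [KYZ1, Theorem 1.3]. The comparisons with classical Triebel–Lizorkin spaces in [KYZ1, Theorems 1.2 and 1.4] are separate results, which we neither use nor reprove.

### Earlier proofs

The difficulty lies in the range $p\le1$. Averaging (1) only leads to the maximal function of $g$, which need not be in $L^p$. For $p<1$ it is not even evident, in either (a) or (b), that $f$ is locally integrable.

The proof in [KYZ1] rests on Hajłasz's Sobolev–Poincaré inequality [H2, Theorem 8.7], in a fractional form whose proof is omitted there. Hajłasz's proof is an inductive construction of chains through the level sets of $g$. It is written out in detail by Alvarado, Górka and Hajłasz [AGH, Section 2]. For (b), [KYZ1] treats $p>1$ and $p\le1$ separately, and the second case uses a global Sobolev embedding and weak compactness.

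Later work extends the theorem to other scales of spaces [KYZ2, So] and, for a range of $s<1$, to spaces of homogeneous type [AWYY]. Each of these papers first needs a Sobolev–Poincaré type inequality. The simplest route to Theorem 1 that I know in the literature combines [KYZ1] with an argument of Soto [So, Section 3]. Soto replaces weak compactness in (b) by interpolation between $L^p$ and $L^\infty$, but (a) still depends on Hajłasz's theorem.

Related estimates for exponents below one have also been obtained through rearrangements [DS, MO], medians [HT] and hyperbolic fillings [BSS].

### What is new

The contribution is the proof. We use the potential
$$
I_kh(y)=\sum_{j\ge k}2^{-js}\inf_{B(y,2^{-j})}h .
$$
A telescoping sum shows that $I_kg$ controls the oscillation of $f$ in (a). Another shows that $I_k(Nf)$ controls the mollifications of $f$ in (b). The mean of $I_kh$ over a ball is estimated by summing two geometric series.

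This one estimate replaces the local and global embedding theorems, as well as the separate argument for local integrability in (b). The proof uses no level sets, medians, rearrangements, Lebesgue points or compactness, and it has no case distinction in $p$. The one Poincaré-type inequality that it needs, (5) below, is proved in a few lines.

Several ideas are borrowed. Passing through points where $g$ is small is Hajłasz's idea. We choose these points independently in concentric balls, which removes his induction. Balancing two geometric series is Hedberg's device [He], which Ivanishko and Krotov [IK] have in a version for sharp maximal functions of locally integrable functions. Telescoping the mollifications comes from [KYZ1], and bounding their differences by grand maximal quantities at nearby points also appears in [So].

### Notation

We write $B_j(x)$ for the open ball $B(x,2^{-j})$ and $\operatorname{avg}_Bu$ for the mean of $u$ over $B$. The symbols $\lesssim$ and $\approx$ hide constants that depend only on the fixed parameters. Throughout,
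$$
q=\frac n{n+s}<p .
$$
We use the maximal theorem: the operator $Mu(x)=\sup_{B\ni x}\operatorname{avg}_B|u|$ is bounded on $L^r$ for $1<r\le\infty$. This holds on $\mathbb R^n$ and on every doubling metric measure space [CW].

## 2. Proof of Theorem 1

The infima in $I_kh$ are ordinary infima, not essential ones. They are upper semicontinuous in $y$, so $I_kh$ is measurable. Each is at most $h(y)$, so
$$
I_kh\lesssim 2^{-ks}h. \tag{2}
$$

**Lemma.** *For every measurable $h$ with values in $[0,\infty]$, every $x$ and every $k\in\mathbb Z$,*
$$
\operatorname{avg}_{B_k(x)}I_kh\ \lesssim\ 2^{-ks}A,\qquad\text{where }A=\bigl(\operatorname{avg}_{B_{k-1}(x)}h^q\bigr)^{1/q}.
$$

*Proof.* We may assume $A<\infty$. Let $y\in B_k(x)$ and $i\ge0$. The ball $B_{k+i}(y)$ lies in $B_{k-1}(x)$ and occupies a fraction $\gtrsim2^{-in}$ of it. An infimum is at most a mean, so
$$
\inf_{B_{k+i}(y)}h\lesssim 2^{in/q}A=2^{i(n+s)}A .
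$$
This infimum is also at most $h(y)$. Hence
$$
2^{ks}I_kh(y)\ \lesssim\ \sum_{i\ge0}\min\bigl\{2^{in}A,\ 2^{-is}h(y)\bigr\}\ \lesssim\ A^{1-q}\,h(y)^q . \tag{3}
$$
The last step is trivial unless $A>0$ and $0<h(y)<\infty$. In that case both entries of the minimum equal $A^{1-q}h(y)^q$ at the real value of $i$ with $2^{i(n+s)}=h(y)/A$, and the minimum decays geometrically on either side.

Now average (3) over $y\in B_k(x)$ and use $\operatorname{avg}_{B_k(x)}h^q\lesssim A^q$. ∎

### Proof of (a)

Set $g=\infty$ on the exceptional null set, so that (1) holds whenever $g(x)$ and $g(y)$ are finite. Take two such points with $y\in B_k(x)$, and let $\varepsilon>0$. Put $y_{k-1}=x$, and for each $j\ge k$ choose
$$
y_j\in B_j(y)\qquad\text{with}\qquad g(y_j)\le\inf_{B_j(y)}g+\varepsilon .
$$
By (1), $|f(y_j)-f(y)|\le2^{-js}(2g(y)+\varepsilon)\to0$ as $j\to\infty$. Since $|y_j-y_{j+1}|<2^{1-j}$, telescoping gives
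$$
|f(y)-f(x)|\le\sum_{j\ge k-1}2^{(1-j)s}\bigl(g(y_j)+g(y_{j+1})\bigr)\lesssim 2^{-ks}\bigl(g(x)+\varepsilon\bigr)+I_kg(y). \tag{4}
$$
Let $\varepsilon\to0$, average over $y$, and apply the Lemma. For all $x$ and $k$ we obtain
$$
\operatorname{avg}_{B_k(x)}|f-f(x)|\lesssim2^{-ks}G(x),\qquad G:=g+M(g^q)^{1/q}. \tag{5}
$$
Since $p/q>1$, the maximal theorem gives $\|G\|_p\lesssim\|g\|_p$.

Split $\mathbb R^n$ into $B_k(x)$ and dyadic annuli around it. By (5) and $m-n>s$,
$$
\int\frac{2^{kn}\,|f(y)-f(x)|}{(1+2^k|x-y|)^{m}}\,dy\ \lesssim\ \sum_{i\ge0}2^{-i(m-n)}\operatorname{avg}_{B_{k-i}(x)}|f-f(x)|\ \lesssim\ 2^{-ks}G(x). \tag{6}
$$
Taking $k=0$ and one $x$ with $G(x)<\infty$ shows that $f(y)(1+|y|)^{-m}$ is integrable. Thus $f\in\mathcal S'$.

Every $\phi\in\mathcal A$ has integral zero, so $|\phi_k*f(x)|$ is at most the left side of (6). Therefore $Nf\lesssim G$, which proves (a). ∎

### Proof of (b)

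Put $h=Nf$. Fix $\varphi\in C_c^\infty$ with $\int\varphi=1$, and let $F_j=\varphi_j*f$. These are smooth functions that converge to $f$ as distributions when $j\to\infty$.

For $|a|,|b|\le1$ and $i\in\{0,1\}$, the function $\phi=\varphi_i(\cdot+a)-\varphi(\cdot+b)$ lies in a fixed multiple of $\mathcal A$, and
$$
\phi_j*f(z)=F_{j+i}(z+2^{-j}a)-F_j(z+2^{-j}b).
$$
Consequently
$$
|F_{j+i}(y)-F_j(y')|\lesssim2^{-js}h(z)\qquad\text{for } y,y'\in B_j(z),\ i\in\{0,1\}. \tag{7}
$$
Take $i=1$ and $y'=y$, take the infimum over $z\in B_j(y)$, and sum over $j$. This gives
$$
\sum_{j\ge k}|F_{j+1}-F_j|\lesssim I_kh .
$$
By (2), $F_j$ converges to a limit $F$ at every point where $h$ is finite, and $|F-F_k|\lesssim2^{-ks}h$ there. Since $h^q$ is integrable on balls, the Lemma shows that $I_kh$ is integrable on every ball of radius $2^{-k}$. As $k$ is arbitrary, $F_j\to F$ in $L^1$ on every ball.

Let $h(x)$ and $h(y)$ be finite, with $2^{-k-1}\le|x-y|<2^{-k}$. Using (7) with $i=0$ and $z=x$ for the middle term, we get
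$$
\begin{aligned}
|F(x)-F(y)|&\le|F(x)-F_k(x)|+|F_k(x)-F_k(y)|+|F_k(y)-F(y)|\\
&\lesssim|x-y|^s\bigl(h(x)+h(y)\bigr).
\end{aligned}
$$
So $Ch$ is an $s$-gradient of $F$.

By (a), $F\in\mathcal S'$. The convergence in $L^1$ on balls shows that $F=f$ on $C_c^\infty$, and hence on $\mathcal S$ by density. This completes the proof of Theorem 1. ∎

## 3. Doubling metric measure spaces

Let $(X,d)$ be a metric space with a Borel measure $\mu$ that is positive and finite on balls. Assume that, for some real $n>0$,
$$
\mu(B(x,\lambda r))\le C_0\lambda^n\mu(B(x,r))\qquad(x\in X,\ r>0,\ \lambda\ge1).
$$
For $x\in X$ and $r>0$, put
$$
\rho(y)=r+d(x,y),\qquad w_{x,r}(y)=\frac{(r/\rho(y))^2}{\mu(B(x,\rho(y)))} .
$$
Let $\|\phi\|_{x,r}$ be the least $a$ such that, for all $y,y'$ with $d(y,y')\le\rho(y)/2$,
$$
|\phi(y)|\le a\,w_{x,r}(y),\qquad |\phi(y)-\phi(y')|\le a\,\frac{d(y,y')}{\rho(y)}\,w_{x,r}(y). \tag{8}
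$$
By doubling, this is uniformly equivalent to the norm of $\mathcal G(x,r,1,2)$ in [KYZ1]. Different choices of $(x,r)$ give equivalent norms on a single space $\mathcal G$. For $f$ in its dual $\mathcal G'$, define
$$
\mathcal A_k(x)=\Bigl\{\phi:\ \|\phi\|_{x,2^{-k}}\le1,\ \int\phi\,d\mu=0\Bigr\},\qquad
Nf(x)=\sup_{k\in\mathbb Z}\ \sup_{\phi\in\mathcal A_k(x)}2^{ks}|\langle f,\phi\rangle| .
$$

**Theorem 2.** *Let $0<s\le1$ and $n/(n+s)<p\le\infty$. Then statements (a) and (b) of Theorem 1 hold on $X$, with $d(x,y)$ in place of $|x-y|$, with $\mathcal G'$ in place of $\mathcal S'$, and with $C=C(n,s,p,C_0)$.*

This contains [KYZ1, Theorem 1.3], where reverse doubling and $\mu(X)=\infty$ are also assumed. The proof is that of Section 2. We only have to supply a substitute for convolution and check that the limit $F$ represents $f$.

### Three facts about test functions

For the pairs in (8) we have $w_{x,r}(y')\approx w_{x,r}(y)$. So, up to a constant, the first bound in (8) implies the second when $d(y,y')>\rho(y)/8$. It therefore suffices to check pairs with $d(y,y')\le\rho(y)/8$.

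**(T1)** *If $d(x,x')<r$, then $\|\phi\|_{x,r}\approx\|\phi\|_{x',r}$.*

Indeed, $\rho$ and $w$ change only by bounded factors. In particular, $Nf$ changes by a bounded factor if we replace $\mathcal A_k(x)$ by $\bigcup_{x'\in B_k(x)}\mathcal A_k(x')$. That version of $Nf$ is lower semicontinuous, and we use it wherever measurability is needed.

**(T2)** *If $\phi$ vanishes outside $B(x,5r)$, then*
$$
\|\phi\|_{x,r}\lesssim\mu(B(x,r))\bigl(\sup|\phi|+r\operatorname{Lip}\phi\bigr).
$$

Indeed, the left sides of (8) vanish unless $\rho(y)\le12r$, and in that case $w_{x,r}(y)\approx1/\mu(B(x,r))$.

**(T3)** *If $R\ge1$ and $\chi=\min\{1,(2-d(x,\cdot)/R)_+\}$, then*
$$
\|(1-\chi)\psi\|_{x,R}\lesssim R^{-2}\|\psi\|_{x,1}.
$$

To see this, put $\delta=d(x,y)$ and let $d(y,y')\le(R+\delta)/8$. If $\delta<R/2$, then $1-\chi$ vanishes at both $y$ and $y'$. Otherwise $1+\delta\le R+\delta\le3\delta$. Then $w_{x,1}(y)\approx R^{-2}w_{x,R}(y)$, and (8) with $r=1$ applies to $\psi$ at the pair $y,y'$. Moreover,
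$$
|\chi(y)-\chi(y')|\lesssim \frac{d(y,y')}{R+\delta},
$$
because $\chi$ is $1/R$-Lipschitz and vanishes at both points when $\delta\ge3R$. The product rule for differences now gives (T3).

### Proof of Theorem 2

**Part (a).** The Lemma and (5) hold with the same proofs. The volume comparison in the Lemma follows from doubling and the inclusion $B_{k-1}(x)\subset B_{k-2}(y)$. Also
$$
w_{x,2^{-k}}\lesssim\sum_{i\ge0}2^{-2i}\,\frac{\mathbf 1_{B_{k-i}(x)}}{\mu(B_{k-i}(x))}.
$$
Hence $\int w_{x,2^{-k}}\,d\mu\lesssim1$, and (5) gives
$$
\int w_{x,2^{-k}}\,|f-f(x)|\,d\mu\lesssim2^{-ks}G(x).
$$
As before, it follows that $f\in\mathcal G'$ and $Nf\lesssim G$.

**Part (b): construction of $F$.** Put $h=Nf$. For $j\in\mathbb Z$ and $t=2^{-j}$, take a maximal $t$-separated set $\{z_\alpha\}$, and let $D_\alpha=B(z_\alpha,t)$. These balls cover $X$. By doubling, the balls $2D_\alpha$ have bounded overlap, and a bounded set meets only finitely many of them.

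Divide the functions $(2-d(z_\alpha,\cdot)/t)_+$ by their sum. This gives a partition of unity $\{\eta_\alpha\}$ with
$$
\eta_\alpha=0\text{ outside }2D_\alpha,\qquad \operatorname{Lip}\eta_\alpha\lesssim1/t,\qquad v_\alpha:=\int\eta_\alpha\,d\mu\approx\mu(D_\alpha).
$$
Define the usual discrete convolution by
$$
F_j(y)=\langle f,K_{j,y}\rangle,\qquad K_{j,y}=\sum_\alpha\frac{\eta_\alpha(y)}{v_\alpha}\,\eta_\alpha .
$$
The function $F_j$ is continuous and bounded on balls. The kernel $K_{j,y}$ has integral $1$, vanishes outside $B(y,4t)$, and satisfies
$$
\sup|K_{j,y}|+t\operatorname{Lip}K_{j,y}\lesssim1/\mu(B(y,t)).
$$
By (T2), $K_{j+i,y}-K_{j,y'}$ lies in a fixed multiple of $\mathcal A_j(z)$ whenever $y,y'\in B_j(z)$ and $i\in\{0,1\}$. So (7) holds.

The argument following (7) now shows that $F_j\to F$ in $L^1$ on every ball, and that $Ch$ is an $s$-gradient of $F$. By (a), $F\in\mathcal G'$ and $NF\in L^p$. It remains to prove that $u=f-F$ is zero in $\mathcal G'$.

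**Test functions with bounded support.** Let $\psi$ be Lipschitz with bounded support. Choose a ball $B_k(x)$, with $k\le0$, that contains the $3$-neighbourhood of the support. For $j\ge0$, put
$$
c_\alpha=\frac1{v_\alpha}\int\psi\eta_\alpha\,d\mu,\qquad \theta_\alpha=(\psi-c_\alpha)\eta_\alpha .
$$
Then
$$
\langle f,\psi\rangle-\int F_j\psi\,d\mu=\sum_\alpha\langle f,\theta_\alpha\rangle .
$$
Only finitely many $\theta_\alpha$ are nonzero, and for those $D_\alpha\subset B_k(x)$.

Each $\theta_\alpha$ has integral zero. Since $|\psi-c_\alpha|\le4t\operatorname{Lip}\psi$ on $2D_\alpha$, we also have $\sup|\theta_\alpha|+t\operatorname{Lip}\theta_\alpha\le C_\psi t$. Applying (T2) with an arbitrary centre in $2D_\alpha$ gives
$$
|\langle f,\theta_\alpha\rangle|\le C_\psi\,t\,\mu(D_\alpha)\,t^s\inf_{2D_\alpha}h\le C_\psi\,t\int_{D_\alpha}I_kh\,d\mu .
$$
The second inequality holds because $B_j(y)\subset2D_\alpha$ for $y\in D_\alpha$.

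By bounded overlap, the sum over $\alpha$ is at most $C_\psi2^{-j}\int_{B_k(x)}I_kh\,d\mu$. This integral is finite by the Lemma. Letting $j\to\infty$ gives $\langle u,\psi\rangle=0$.

**General test functions.** Let $\psi\in\mathcal G$. Since $Nu\le Nf+NF$, there is a point $x$ with $Nu(x)<\infty$. For $R=2^i\ge1$, take $\chi$ as in (T3) and set
$$
\phi=(1-\chi)\psi-c\chi,\qquad c=\frac{\int(1-\chi)\psi\,d\mu}{\int\chi\,d\mu}.
$$
Then $\int\phi\,d\mu=0$. By (T3) and $\int w_{x,R}\,d\mu\lesssim1$, we have $|c|\le C_\psi R^{-2}/\mu(B(x,R))$. So (T2) and (T3) give $\|\phi\|_{x,R}\le C_\psi R^{-2}$.

By (8), $\psi$ is bounded and Lipschitz. Hence $\psi-\phi=\chi\,(\psi+c)$ is Lipschitz with bounded support, and $u$ vanishes on it. Therefore
$$
|\langle u,\psi\rangle|=|\langle u,\phi\rangle|\le C_\psi R^{s-2}Nu(x)\longrightarrow0\qquad(R\to\infty).
$$
Thus $f=F$ in $\mathcal G'$. ∎
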